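\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Negative Volterra Flows and Yamilov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pritula and Vekslerchik extracted the simplest Yamilov chain from the negative Volterra flows and conjectured that all Yamilov chains (discrete Krichever--Novikov equations) are contained in the extended Volterra hierarchy. We settle this question. Up to M\"obius transformations, exactly two chains can be expressed through the tau-functions of the hierarchy and finitely many of their derivatives, and we give the formulae for both. If one admits all flows with a rational zero curvature representation and all nonlocal variables defined by difference equations, one obtains exactly the chains with zero discriminant. In particular, no such transformation leads from the Volterra chain to an elliptic Yamilov chain.
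\end{abstract}

\section{Introduction.}

This paper deals with the extended Volterra hierarchy (VH), which consists of the Volterra chain
\begin{equation}
  \dot u_{n} = u_{n}(u_{n+1}-u_{n-1}),
\label{volterra}
\end{equation}
its higher symmetries, and the negative flows constructed by Pritula and Vekslerchik \cite{PV}. Adler \cite{A} later included the first negative flow in a family of flows with a pole at an arbitrary value of the spectral parameter. All these negative flows are nonlocal, and much of their interest lies in the local equations which they imply.

One of the main applications proposed in \cite{PV} concerns the exceptional family in Yamilov's classification \cite{Y83,Y06},
\begin{equation}
  \dot x_{n} = \frac{h(x_{n},x_{n+1})}{x_{n+1}-x_{n-1}}
  - \frac12\, h_{y}(x_{n},x_{n+1}).
\label{yamilov}
\end{equation}
Here $h(x,y)\ne0$ is a symmetric polynomial of degree at most two in each variable. M\"obius transformations of $x_n$ preserve this family. Let $g_2$, $g_3$ be the invariants of the quartic $h_y^2-2hh_{yy}$ and $\Delta=g_2^3-27g_3^2$. The chain is called elliptic if $\Delta\neq0$. In \cite{PV} the chain with $h=-1$ was derived from the first negative flow, and it was suggested that the other chains can be embedded in the extended VH too.

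The results obtained since then concern \emph{local} substitutions. If $h$ has total degree at most two, there is a Miura map from (\ref{yamilov}) to (\ref{volterra}), while for the elliptic chains there is none \cite{Y06,LPSY}. This leaves the question of \cite{PV} open. The absence of a local substitution says nothing about nonlocal ones, and the presence of one does not tell whether it can be inverted by the negative flows. For the continuous Krichever--Novikov and KdV equations, the absence of B\"acklund transformations was proved by Igonin and Manno \cite{IM} by means of the fundamental Lie algebras of \cite{I}.

Here we give a complete answer. The hierarchy of \cite{PV} contains, up to M\"obius transformations, only the chains
\begin{equation}
  \dot x_{n} = \frac{1}{x_{n-1}-x_{n+1}}
  \qquad\mbox{and}\qquad
  \dot x_{n} = \frac{x_{n-1}+2x_{n}+x_{n+1}}{x_{n-1}-x_{n+1}} .
\label{two}
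\end{equation}
If we admit Adler's flows and arbitrary nonlocal variables defined by difference equations, we get all chains with $\Delta=0$ and no others. In both statements the transformation may be of any order and may depend explicitly on $n$ and on the times. The time of (\ref{yamilov}) may correspond to any finite combination of positive and negative flows.

The new part is that these two lists are complete, since the embeddings themselves are close to known formulae. Our proof uses formal symmetries and canonical densities \cite{Y06}, rational difference operators \cite{CMW}, and, for the elliptic case, the recursion operators of Mikhailov and Wang \cite{MW}.

In section \ref{sec-zcr} we define what an embedding is and formulate the result. The embeddings which exist are presented in section \ref{sec-models}. In section \ref{sec-rec} we exclude the elliptic chains, and in section \ref{sec-quad} we show that the tau-functions give nothing beyond (\ref{two}). A statement on commutativity is proved in the appendix.

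\section{Zero curvature representation and nonlocal variables.} \label{sec-zcr}

Every flow of the extended VH has a zero curvature representation (ZCR)
\begin{equation}
  \dot U_{n} = V_{n+1}U_{n}-U_{n}V_{n},
  \qquad
  U_{n}(\lambda)=\begin{pmatrix}\lambda & u_{n}\\ -1&0\end{pmatrix}.
\label{zcr}
\end{equation}
The matrix $V_n$ is polynomial in $\lambda$ for the positive flows $\partial_j$, the first of which is (\ref{volterra}). It is polynomial in $\lambda^{-1}$ for the negative flows $\bar\partial_j$, and rational for the flows of \cite{A}. In terms of the tau-functions, $u_n=p_{n-1}p_n$ with $p_n=\tau_{n-1}\tau_{n+1}/\tau_n^2$, one has \cite{PV}
\begin{equation}
  p_{n}\,\bar\partial_{1}\ln\frac{\tau_{n+1}}{\tau_{n-1}}=1,
  \qquad
  p_{n}\,\bar\partial_{j+1}\ln\frac{\tau_{n+1}}{\tau_{n-1}}
  =-\bar\partial_{1}\bar\partial_{j}\ln\tau_{n}
\label{neg}
\end{equation}
and, with the normalization adopted there,
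\begin{equation}
  \partial_{1}\bar\partial_{1}\ln\tau_{n}=-p_{n}.
\label{toda}
\end{equation}

\subsection{Frames.}

To prove that a transformation does not exist, we must say which functions are allowed. Let $K\supset\CC$ be a field and $d\colon K\to\Omega$ a $\CC$-linear derivation whose values span the $K$-vector space $\Omega$. One should think of functions and their differentials. Let an automorphism $S$ and a derivation $D$, both over $\CC$, act on $K$ and on $\Omega$, commuting with each other and with $d$. The dot will stand for $D$.

The map $S$ is the shift by $k$ sites, where $k\ge1$ is fixed. By a \emph{sequence} we always mean one with $Sx_n=x_{n+k}$. Taking $k>1$ permits formulae which are periodic in $n$. A sequence $x_n\in K$ is \emph{generic} if the $dx_n$ are linearly independent, and $\Omega_x$ denotes their span. These data, together with a sequence $u_n$, form a \emph{frame} if
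\begin{enumerate}
\item[(i)] $u$ is generic;
\item[(ii)] for each $w\in K$ the forms $S^jdw$, $j\in\mathbb Z$, span a finite-dimensional space modulo $\Omega_u$;
\item[(iii)] ZCR (\ref{zcr}) holds for some sequence of matrices $V_n$ with entries in $K(\lambda)$.
\end{enumerate}
Condition (ii) holds for any nonlocal variable defined by a difference equation whose coefficients depend on $u$ and on the variables introduced before it. Examples are the site number, the times, the solutions of $\Psi_{n+1}=U_n\Psi_n$ at given values of $\lambda$, and the B\"acklund transforms of $u$. We say that a chain is \emph{embedded} in a frame if it has a generic solution in $K$.

\subsection{Solvable frames.}

A frame is \emph{solvable} if its nonlocal variables are defined by sums and products. Precisely, we require finitely or countably many $w_i\in K$ such that $du_n$, $dw_i$ form a basis of $\Omega$, the corresponding partial derivatives commute, and
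\begin{equation}
  Sw_{i}=\alpha_{i}w_{i}+\beta_{i},
  \qquad \alpha_{i},\beta_{i}\in K_{i-1},\quad \alpha_i\ne0 .
\label{tower}
\end{equation}
Here $K_i$ is the field of the elements which do not depend on $w_{i+1},w_{i+2},\dots$ By induction, $SK_i=K_i$. Note that $S$ can be replaced by $S^2$ in any frame, and that this preserves solvability.

The hierarchy of \cite{PV} is of this kind. Take its general solution and an even $k$. Let $K$ consist of the rational, algebraic or meromorphic functions of finitely many of the following arguments: the site number, the times, the $\tau_n$ and their derivatives of any order. Let $D$ be a finite linear combination of the $\partial_j$ and $\bar\partial_j$, so that (iii) holds.

Call an element accessible if it lies in a field built from $\CC(u)$ by finitely many steps, each adjoining a solution of $Sw=\alpha w+\beta$ with $\alpha\ne0$ and $\beta$ in the preceding field. The accessible elements form a field which contains the site number and the times. Since $\tau_{n+1}/\tau_{n-1}=u_n\tau_n/\tau_{n-2}$, it contains these ratios and hence the $\tau_n$. A flow $\partial$ for which the $\partial u_n$ are accessible preserves this field, because
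\[
  S\,\partial w=\alpha\,\partial w+(\partial\alpha)w+\partial\beta .
\]
This applies to the positive flows, which are local, and, by (\ref{neg}) and induction on $j$, to the negative ones. So all derivatives of the $\tau_n$ are accessible. To get the $w_i$, list the adjoined elements and omit each one whose differential is a combination of the $du_n$ and the preceding differentials.

We can now formulate the result of the paper.

\medskip\noindent
\textbf{Theorem.} \emph{Chain (\ref{yamilov}) can be embedded in a solvable frame if and only if it is M\"obius equivalent to one of the chains (\ref{two}). Both of these are embedded in the frame of the tau-functions of the extended VH. Chain (\ref{yamilov}) can be embedded in some frame if and only if $\Delta=0$.}

\section{Some embeddings.} \label{sec-models}

\subsection{Two chains from the tau-functions.}

Take $D=\partial_1$. By (\ref{neg}) and (\ref{toda}), the quantity $y_n=\bar\partial_1\ln\tau_n$ satisfies
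\[
  y_{n+1}-y_{n-1}=1/p_{n},\qquad \dot y_{n}=-p_{n},
\]
which gives the first chain (\ref{two}), as in \cite{PV}. Consider next $v_n=\bar\partial_1^2\tau_n/\tau_n=\bar\partial_1y_n+y_n^2$. From $\bar\partial_1p_n=p_n(y_{n+1}-2y_n+y_{n-1})$ we get
\[
  v_{n+1}-v_{n-1}=2y_{n}/p_{n},
  \qquad
  \dot v_{n}=-p_{n}(y_{n+1}+y_{n-1}).
\]
The first relation shows that $\kappa=\frac12(v_n+v_{n+1})-y_ny_{n+1}$ does not depend on $n$, and the second gives $\dot\kappa=0$. Hence
\begin{equation}
  x_{n}=\frac{\bar\partial_{1}^{2}\tau_{n}}{\tau_{n}}-\kappa
\end{equation}
satisfies $x_n+x_{n+1}=2y_ny_{n+1}$ and
\[
  \dot x_{n}\,(x_{n+1}-x_{n-1})=-2y_{n}(y_{n+1}+y_{n-1})
  =-(x_{n+1}+2x_{n}+x_{n-1}),
\]
which is the second chain (\ref{two}). The link between $x$ and $y$ has the form of Atkinson's transformation between the lattice equations H2 and H1 \cite{At}.

In both cases formula (\ref{miura}) below returns the original $u_n$. So the differentials of either sequence span a space containing $\Omega_u$, and both sequences are generic by the criterion of section \ref{sec-algebra}.

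\subsection{Chains with zero discriminant.} \label{sec-degenerate}

If $\Delta=0$, the curve $h=0$ in $\mathbb P^1\times\mathbb P^1$ has a singular point $(x_*,y_*)$. Indeed, write $h=h_2y^2+2h_1y+h_0$ and let $x_*$ be a multiple root of the quartic $h_1^2-h_0h_2$, which we may assume finite. If $h(x_*,y)\equiv0$, the line $x=x_*$ meets the rest of the curve. Otherwise we choose the coordinate $y$ so that $h_2(x_*)\ne0$ and use $h_2h=(h_2y+h_1)^2-(h_1^2-h_0h_2)$.

If $x_*=y_*$, we move this point to infinity and obtain
\begin{equation}
  h=a(x^{2}+y^{2})+2bxy+2c(x+y)+e .
\label{quadratic}
\end{equation}
If $x_*\ne y_*$, we move $(x_*,y_*)$ to $(0,\infty)$ and obtain $h=a'x^2y^2+2b'xy+e'$. When $a'e'=0$ this has the form (\ref{quadratic}), possibly after $x\to1/x$. When $a'e'\neq0$, a scaling makes $a'=e'$, and replacing $x_n$ by $1/x_n$ for odd $n$ gives (\ref{quadratic}) with
\begin{equation}
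  a=-a'\ne0,\qquad b=-b',\qquad c=e=0 .
\label{alternating}
\end{equation}

For (\ref{quadratic}) it is known \cite{Y06}, \cite[section 4.2]{LPSY} that
\begin{equation}
  \tilde u_{n}=-\frac{h(x_{n-1},x_{n})}{(x_{n+1}-x_{n-1})(x_{n}-x_{n-2})}
\label{miura}
\end{equation}
solves (\ref{volterra}) whenever $x_n$ solves (\ref{yamilov}). If $x$ is generic, so is $\tilde u$, and $\Omega_x/\Omega_{\tilde u}$ has dimension three. Thus $K=\CC(x)$, with $k=2$ and $u=\tilde u$, is a frame. This completes the `if' parts of the theorem.

We shall need one consequence of (\ref{miura}). It implies the linear equation \cite{LPSY}
\[
  \tilde u_{n+1}(x_{n+2}-x_{n})-\tilde u_{n}(x_{n}-x_{n-2})
  +a(x_{n+1}+x_{n-1})+2bx_{n}+2c=0 .
\]
Choose $\lambda_1,\lambda_2\in\CC$ with $\lambda_1\lambda_2=-a$ and $\lambda_1^2+\lambda_2^2=2b$, and put
\[
  \Phi_{n}=\begin{pmatrix}
  \lambda_{2}x_{n-1}-\lambda_{1}x_{n} & -\tilde u_{n}(x_{n+1}-x_{n-1})\\
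  x_{n}-x_{n-2} & \lambda_{2}x_{n}-\lambda_{1}x_{n-1}
  \end{pmatrix}.
\]
Then the linear equation is the upper left entry of
\begin{equation}
  \Phi_{n+1}\tilde U_{n}(\lambda_{2})-\tilde U_{n}(\lambda_{1})\Phi_{n}
  +2c\,\partial_{\lambda}\tilde U_{n}=0,
\label{Phi}
\end{equation}
where $\tilde U_n$ is $U_n$ with $\tilde u_n$ in place of $u_n$. The other three entries vanish identically.

\section{Recursion operators.} \label{sec-rec}

In this section the frame is arbitrary. We denote by $C$ the field of the $S$-invariant elements of $K$, which may depend on the times. The fields $C$ and $\CC(u)$ are linearly disjoint over $\CC$, as one sees by applying $S-1$ to a shortest linear relation over $\CC(u)$ between elements of $C$. Hence the $u_n$ are algebraically independent over $C$.

\subsection{Algebra of operators.} \label{sec-algebra}

Let $Q$ be the skew field of fractions of the ring $K[S,S^{-1}]$ and let
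\[
  N=Q\otimes_{K[S,S^{-1}]}\Omega .
\]
By (i) and (ii), $N$ has dimension $k$ over $Q$, with the basis $\theta_n=du_n/u_n$, $0\le n<k$. A sequence $x$ is generic if and only if $dx_0,\dots,dx_{k-1}$ is also a basis. Expanding in powers of $S^{-1}$, we write each nonzero element of $N$ as $\sum_{n\le n_0}f_n\theta_n$ with $f_{n_0}\ne0$, and call $n_0$ its order. Multiplication by a nonzero element of $Q$ does not change the order modulo $k$.

Let $T$ be the shift of sequences, $(Tz)_n=z_{n+1}$. By an operator we mean a series $Z=\sum_{j\le j_0}z^{(j)}T^j$ whose coefficients are sequences in $K$. A sequence is determined by $k$ consecutive terms, so operators are the same as $k\times k$ matrices over $K((S^{-1}))$. We call $Z$ rational if the entries of this matrix lie in $Q$.

Given a generic $x$, the formula $\mathsf z\,dx=Z\,dx$ identifies the $Q$-linear maps $\mathsf z$ of $N$ with the rational operators, reversing the order of products. If $x$ solves a chain with the linearization $D\,dx=F\,dx$, then $\mathsf z$ commutes with $D$ if and only if $Z$ is a recursion operator,
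\begin{equation}
  \dot Z=[F,Z].
\label{lax}
\end{equation}

The usual recursion operator of the Volterra chain (see, e.g., \cite{A}) defines a $Q$-linear map $\rr$ by
\[
  \rr\,\theta=R\,\theta,\qquad
  R=\left(u_{n+1}T^{2}+u_{n}T-u_{n}-u_{n-1}T^{-1}\right)(T-1)^{-1}.
\]
It raises the order by exactly one. So every nonzero polynomial in $\rr$ over $K$ is injective, and every such polynomial over $C$ is invertible.

Let a rational operator $Z$ commute with $R$. The top coefficient of $ZR^{-j_0}$ satisfies $z_{n+1}=z_n$ and hence belongs to $C$. Subtracting $zR^{j_0}$ and continuing, we find $Z=\varphi(R)$ with $\varphi\in C((\mu^{-1}))$.

Since $Z$ is rational, each $(Z\theta)_n$ is sent by some nonzero polynomial in $S$ into the span of $\theta_0,\theta_1,\dots$ Applying further powers of $S$, we see that the matrix $\bigl(z_n^{(m-n)}\bigr)$, $n\ge0>m$, has finite rank. Its entries are Laurent polynomials in $u$ over $C$. So the rank stays finite when all $u_n$ are replaced by a number $\upsilon\ne0$. Then $R$ becomes $\upsilon(T+2+T^{-1})$, and our matrix becomes the Hankel matrix of the series $\varphi(\upsilon(T+2+T^{-1}))$. By Kronecker's criterion this series is a rational function of $T$, i.e.
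\[
  \varphi\in C\bigl(\mu,\sqrt{\mu(\mu-4\upsilon)}\,\bigr).
\]
For $\upsilon=1$ and $\upsilon=2$ these are different quadratic extensions of $C(\mu)$, so $\varphi\in C(\mu)$. We have proved that

\medskip\noindent
(A) \emph{every $Q$-linear map which commutes with $\rr$ belongs to $C(\rr)$.}

\subsection{Auxiliary system.}

Next we show that all flows (\ref{zcr}) preserve $\rr$. Define sequences $\zeta$, $\chi$ in $N$ by
\begin{equation}
  \zeta_{n+1}-\zeta_{n}=\theta_{n},\qquad
  \chi_{n+1}-\chi_{n}=u_{n}\zeta_{n}-u_{n+1}\zeta_{n+2},
\label{zeta}
\end{equation}
so that $\rr\theta_n=\chi_{n-1}-\chi_{n+1}$. Let $\lambda\ne0$ be a complex number which is not a pole of $V$, and let $\mu=\lambda^2$. The matrices
\[
  P_{n}=\begin{pmatrix}\chi_{n} & -\lambda u_{n}\zeta_{n+1}\\
  \lambda\zeta_{n} & \chi_{n-1}+\mu\zeta_{n}\end{pmatrix}
\]
satisfy $P_{n+1}U_n-U_nP_n=(\mu-\rr)\,dU_n$. Thus $W_n=(\mu-\rr)^{-1}P_n$ solves
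\begin{equation}
  dU_{n}=W_{n+1}U_{n}-U_{n}W_{n}.
\label{aux}
\end{equation}
Applying $D$ to (\ref{aux}) and $d$ to (\ref{zcr}), we find that $Y_n=DW_n-dV_n-[V_n,W_n]$ satisfies $Y_{n+1}U_n=U_nY_n$. The entries of all the $Y_n$ therefore span a finite-dimensional space over $K$. But the shifts of a nonzero element of $N$ are linearly independent, so $Y_n=0$.

The commutator $\mathsf n=[D,\rr]$ is $Q$-linear. Differentiating $(\mu-\rr)W_0=P_0$ and using $Y_0=0$, we get
\[
  \mathsf n\,W_{0}=(\mu-\rr)\,dV_{0}+[V_{0},P_{0}]-DP_{0}.
\]
As $\lambda$ varies, the entries on the right stay in a fixed finite-dimensional space over $K$. Look at the lower left entry. It shows that $\mathsf n$ vanishes on a subspace of finite codimension in the $K$-span of the elements $(\mu-\rr)^{-1}\zeta_0$.

By partial fractions, this span contains $\prod_{i=1}^j(\mu_i-\rr)^{-1}\zeta_0$ for distinct $\mu_i$, an element of order $-1-j$. Hence the kernel of $\mathsf n$ contains elements of all but finitely many negative orders. Any $k$ of them with different orders modulo $k$ form a basis of $N$. So $\mathsf n=0$:

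\medskip\noindent
(B) \emph{in every frame, $D$ commutes with $\rr$.}

\subsection{Elliptic chains.} \label{sec-elliptic}

In the appendix we deduce from (A) and (B) the following statement.

\medskip\noindent
(C) \emph{Let a frame contain a generic solution $x$ of a chain $\dot x_n=f(x_{n-1},x_n,x_{n+1})$ with $f$ rational and $\partial f/\partial x_{n+1}\ne0$. Then every $Q$-linear map which commutes with $D$ belongs to $C(\rr)$. The operator representing $\rr$ in the basis $dx$ has order one in $T$.}

\medskip
This applies to (\ref{yamilov}), for which $\partial f/\partial x_{n+1}=-h(x_{n-1},x_n)/(x_{n+1}-x_{n-1})^2$.

Now we use the result of Mikhailov and Wang \cite[theorem 2 and section 4]{MW}, see also \cite[section 4.3]{KMW}. Chain (\ref{yamilov}) has recursion operators $\mathfrak R$ and $\hat{\mathfrak R}$ of orders two and three. Each is a difference operator plus finitely many terms $\alpha(T-1)^{-1}\beta$, with coefficients rational in $x$. They satisfy
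\begin{equation}
  (2\hat{\mathfrak R}-I_{3})^{2}
  =4(\mathfrak R+I_{2})^{3}-g_{2}(\mathfrak R+I_{2})-g_{3},
\label{cubic}
\end{equation}
where $I_2$, $I_3$ are complex constants.

If the chain is embedded in a frame, then by (C) these operators represent two rational functions of $\rr$ over $C$. The first function is not constant, because $\mathfrak R$ has order two. So the cubic (\ref{cubic}) has a nonconstant rational parametrization. By L\"uroth's theorem this is impossible for a smooth cubic. Hence $\Delta=0$, and the last assertion of the theorem is proved.

\section{Chains in solvable frames.} \label{sec-quad}

From now on the frame is solvable. Equation (\ref{Phi}) is a relation between the linear problems at $\lambda_1$ and $\lambda_2$. Our aim is to show that sums and products can produce such a relation only when $\lambda_1=\lambda_2=0$.

\subsection{Invariant subspaces.}

For $\lambda\ne0$ the map $X\mapsto U_nXU_n^{-1}$ of traceless matrices, written in the coordinates $(X_{12},\lambda X_{11},X_{21})$, is $M(\lambda^2,u_n)$, where
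\[
  M(\mu,u)=\begin{pmatrix}\mu&-2&-1\\ \mu&-1&0\\ -1&0&0\end{pmatrix}
  \begin{pmatrix}1/u&0&0\\0&1&0\\0&0&u\end{pmatrix},
  \qquad \det M=1 .
\]
We substitute for $\mu$ an invertible $l\times l$ matrix $\mm$ whose entries and eigenvalues lie in $C$. Then $M_n=M(\mm,u_n)$ acts on $K^3\otimes K^l$. Consider an \emph{invariant family}, i.e. a sequence of subspaces with $E_{n+1}=M_nE_n$. We study it by commuting vector fields, in the spirit of the Wahlquist--Estabrook method and of \cite{I}.

Choose $s$ so that $K_s$ contains the entries of $\mm$ and of a basis of $E_0$. For $n=-1,0,1$ and a large $j$, introduce the derivations
\[
  \nabla_{n}^{\pm}=S^{\pm j}\circ\frac{\partial}{\partial u_{n\mp jk}}\circ S^{\mp j},
  \qquad \nabla^\pm_n u_i=\delta_{ni}.
\]
The chosen entries depend on finitely many $u_i$. So $\nabla_n^\pm$ annihilates $\mm$ and the shifted basis of $E_{\pm jk}$. It follows that $\nabla_n^+$ preserves $E_{n+1}$ and $\nabla_n^-$ preserves $E_n$, because the matrices which connect these spaces with $E_{jk}$ and $E_{-jk}$ do not contain $u_n$.

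We transport both statements to $E_0$, using $u\,\partial M/\partial u=MH$ with $H=\mathrm{diag}(-1,0,1)$. Put $\xi_n=u_n(\nabla_n^+-\nabla_n^-)$. Then $E_0$ is preserved by the three operators $\xi_n+A_n$, where
\[
  A_{-1}=M_{-1}HM_{-1}^{-1}=J_{+}-H,\qquad A_{0}=H,\qquad
  A_{1}=M_{0}^{-1}HM_{0}=\frac{J_{-}}{u_{0}}-H
\]
and
\[
  J_{+}=\begin{pmatrix}0&-2&0\\0&0&\mm\\0&0&0\end{pmatrix},
  \qquad
  J_{-}=\begin{pmatrix}0&0&0\\ \mm&0&0\\0&-2&0\end{pmatrix}.
\]

Let $K_*$ be the common kernel of the $\xi_n$. It is a field which contains all $u_i$ and the entries of $\mm$. By (\ref{tower}), the set $K_{i-1}w_i+K_{i-1}$ is preserved by $S^{\pm1}$ and by the derivatives with respect to $u$. Hence on $K_s$ each $\xi_n$ has the triangular form
\[
  \sum_{i=1}^{s}(\alpha_{i}'w_{i}+\beta_{i}')\frac{\partial}{\partial w_{i}},
  \qquad \alpha_i',\beta_i'\in K_{i-1}.
\]
Such fields form a solvable Lie algebra, since every two steps of the derived series remove one more $\partial/\partial w_i$.

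The matrices behave in the opposite way. We have $[H,J_\pm]=\mp J_\pm$ and $[J_+,J_-]=2\mm H$. So the $A_n$ generate over $K_*$ the Lie algebra
\[
  \mathfrak g=K_*[\mm]\,H+K_*[\mm]\,J_{+}+K_*[\mm]\,J_{-},
\]
and $[\mathfrak g,\mathfrak g]=\mathfrak g$ because $\mm$ is invertible.

The $\xi_n$ commute with the matrices $A_i$, so $\ell(\xi+A)=\ell(\xi)+\ell(A)$ for every Lie polynomial $\ell$ over $K_*$. Let $\ell$ run over the $2s$-th derived algebra of the free Lie algebra. Then $\ell(\xi)$ annihilates the basis of $E_0$, while $\ell(A)$ runs over all of $\mathfrak g$. Thus $\mathfrak g$ preserves $E_0$. As an associative algebra, $\mathfrak g$ generates all $3\times3$ matrices over $K_*[\mm]$, and we conclude that

\medskip\noindent
(D) \emph{every invariant family for $M(\mm,u_n)$ has the form $E_n=K^3\otimes E'$ with $\mm E'=E'$.}

\medskip
In particular, for $l=1$ there are no nontrivial invariant families.

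\subsection{Other solutions of the Volterra chain.}

We cannot yet apply (D) to (\ref{Phi}), because $\tilde u$ need not coincide with $u$. Let $\tilde u$ be any generic solution of (\ref{volterra}) in our frame. Conditions (i)--(iii) hold for $\tilde u$ as well, so it has its own map $\tilde\rr$, which commutes with $D$ by (B).

By (C) we have $\tilde\rr\in C(\rr)$, and then $\rr\in C(\tilde\rr)$ by (A). So the two maps are related by a fractional linear function. This function is linear, because both maps have order one in the basis $d\tilde u$:
\[
  \tilde\rr=c_{1}\rr+c_{0},\qquad c_0,c_1\in C,\quad c_1\ne0 .
\]

Regard $N$ as a module over $K[\mu]$, with $\mu$ acting as $\rr$. It has no torsion, so it is contained in the vector space $K(\mu)\otimes_{K[\mu]}N$. From (\ref{zeta}) one checks that
\[
  \Gamma_{n}=\Bigl(-u_{n}\zeta_{n+1},\ \tfrac12(\chi_{n}-\chi_{n-1}-\rr\zeta_{n}),\ \zeta_{n}\Bigr)^{T}
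\]
satisfies $\Gamma_{n+1}=M(\mu,u_n)\Gamma_n$. The $K(\mu)$-span $\Xi$ of the components of $\Gamma_n$ therefore does not depend on $n$. It is $S$-invariant and contains $\Omega_u$.

Let $\Xi'\subset\Xi$ be an $S$-invariant subspace. Evaluating on $\Gamma_n$ the linear functionals on $\Xi/\Xi'$, we get an invariant family over $K(\mu)$ of dimension $\dim\Xi/\Xi'$. The values at $\mu=1$ of its vectors regular at this point form an invariant family over $K$ of the same dimension. By (D) this dimension is $0$ or $3$. So $\Xi$ is three-dimensional and has no nontrivial $S$-invariant subspaces.

The space $\tilde\Xi$ built in the same way from $\tilde u$ has dimension at most three. It meets $\Xi$ nontrivially, since $\Omega_u\cap\Omega_{\tilde u}\ne0$ by (ii). Hence $\tilde\Xi=\Xi$ and $\tilde\Gamma_n=B_n\Gamma_n$, where $B_n(\mu)$ are invertible matrices over $K(\mu)$ with
\[
  B_{n+1}(\mu)\,M(\mu,u_{n})=M(c_{1}\mu+c_{0},\tilde u_{n})\,B_{n}(\mu).
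\]

For each eigenvalue $\mu_0$ of $\mm$, multiply all $B_n$ by the power of $\mu-\mu_0$ which makes them regular and nonzero at $\mu_0$. This power does not depend on $n$, since $\det M=1$. The kernels of $B_n(\mu_0)$ form an invariant family, so they vanish by (D). Thus the matrices $B_n(\mm)$ are invertible. They preserve the subspaces $K^3\otimes E'$ of (D), and so (D) holds for $M(c_1\mm+c_0,\tilde u_n)$.

Finally, $M(0,\tilde u_n)$ preserves the span of the first and third basis vectors. If $c_0\neq0$, this would contradict the last statement with $\mm=-c_0/c_1$. So $c_0=0$, and

\medskip\noindent
(E) \emph{statement (D) remains true when $u$ is replaced by any generic solution $\tilde u$ of (\ref{volterra}) in the same frame.}

\subsection{Completeness of the list (\ref{two}).}

Let (\ref{yamilov}) be embedded in a solvable frame, in which we may take $k$ even. By section \ref{sec-elliptic}, $\Delta=0$. So we can bring $h$ to the form (\ref{quadratic}) and apply (E) to the sequence (\ref{miura}).

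Suppose that $(a,b)\ne(0,0)$. If $a+b\ne0$, a translation of $x$ makes $c=0$. If moreover $a=b$, the substitution $x_n\to(-1)^nx_n$ changes the signs of $a$ and $e$ and leads to $a+b=0$. So there are two cases to consider.

In the first case $c=0$ and $\lambda_1^2\ne\lambda_2^2$, and we may assume that $\lambda_1\ne0$. The matrices $\Phi_n$ are nonzero, and by (\ref{Phi}) they all have the same rank. There are three possibilities.
\begin{itemize}
\item The rank is one. Then the nilpotent matrices with the same image as $\Phi_n$ span an invariant family of lines for $M(\lambda_1^2,\tilde u_n)$.
\item The rank is two and $\lambda_2=0$. Then such a family is spanned by $\Phi_n\,\mathrm{diag}(1,-1)\,\Phi_n^{-1}$.
\item The rank is two and $\lambda_2\ne0$. Then the pairs $(\Phi_nX\Phi_n^{-1},X)$, with $X$ traceless, form a three-dimensional invariant family for $\mm=\mathrm{diag}(\lambda_1^2,\lambda_2^2)$. The only invariant lines of this $\mm$ are the coordinate axes.
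\end{itemize}
Each possibility contradicts (E).

In the second case $\lambda_1=\lambda_2=\lambda\ne0$, and $\Phi_n$ is traceless. If $c=0$, it spans an invariant family of lines, contrary to (E). If $c\ne0$, we rewrite (\ref{Phi}) as
\[
  (1+\varepsilon\Phi_{n+1})\,\tilde U_{n}(\lambda)
  =\tilde U_{n}(\lambda-2c\varepsilon)\,(1+\varepsilon\Phi_{n}),
  \qquad \varepsilon^{2}=0 .
\]
Let $\mm$ be the multiplication by $(\lambda-2c\varepsilon)^2$ in $K\oplus K\varepsilon$. The matrices $X+\varepsilon[\Phi_n,X]$, with $X$ traceless over $K$, form a three-dimensional invariant family. The only invariant line of $\mm$ is $K\varepsilon$, so this again contradicts (E).

Hence $a=b=0$. In particular, the case (\ref{alternating}) did not occur, and (\ref{quadratic}) was reached by a M\"obius transformation. An affine change of $x$ now turns $h=2c(x+y)+e$ into $h=-1$ if $c=0$, and into $h=-2(x+y)$ if $c\ne0$. These are the chains (\ref{two}), and the theorem is proved.

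\section{Conclusion.}

We have found which Yamilov chains are contained in the extended VH. Two of them are given by the first and second derivatives of the tau-function along the first negative flow. The other chains with $\Delta=0$ require nonlocal variables which cannot be obtained by sums and products. The elliptic chains remain outside the hierarchy whatever nonlocal variables satisfying (ii) are added.

Statements (C) and (E) can be used for other equations too. For example, the modified Volterra chain $\dot x_n=(x_n^2-a^2)(x_{n+1}-x_{n-1})$ is mapped to (\ref{volterra}) by $\tilde u_n=(x_{n+1}-a)(x_n+a)$. The vectors $(x_n+a,\,i)^T$ span an invariant family of lines for $\tilde U_n(2ia)$. So for $a\ne0$ this chain cannot be embedded in the frame of the tau-functions, although for $a=0$ it is solved by $p_n$.

Our theorem concerns generic solutions and transformations which keep the discrete variable $n$. It does not exclude relations between special solutions, formulae with infinitely many nonlocal variables, or embeddings in matrix versions of the hierarchy.

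\section*{Appendix.}

Here we prove (C). By (A), it is enough to establish the claim about the order and to show that a map commuting with $D$ commutes with $\rr$. For local autonomous coefficients this is the familiar commutativity of formal symmetries. In our case the coefficients are nonlocal and the `constants' from $C$ may depend on time, so an additional argument is needed.

Write the linearization as $F=\phi T+\dots$, where all $\phi_n\ne0$. Let $dx=G\theta$, so that $\rr$ is represented by $\Lambda=GRG^{-1}$, and let $Z$ be a rational solution of (\ref{lax}). Choose a subfield $K'$, generated over $\CC$ by the shifts of finitely many elements, which contains the $u_n$ and the coefficients of $F$, $G^{\pm1}$ and $Z$. Let $\mathcal C$ be the ring of all operators with coefficients in $K'$ which solve (\ref{lax}). It contains $Z$ and, by (B), $\Lambda$.

The leading coefficient of an element of order $m$ satisfies $\phi_nz_{n+1}=z_n\phi_{n+m}$, so it has no zero terms. Hence orders add under multiplication, and $\mathcal C$ is a skew field. The order of $\Lambda^j=GR^jG^{-1}$ differs from $j$ by a bounded amount. Therefore $\Lambda$ has order one, and $\Lambda=\gamma\phi T+\dots$ with $\gamma\in C$.

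For an element $Z_0=z+z'T^{-1}+\dots$ of order zero, $z$ belongs to $C$ and commutes with all operators. The next term of (\ref{lax}) gives $\dot z=[\phi T,z'T^{-1}]$, so that
\[
  J=[\Lambda,Z_{0}]=\gamma\dot z+\dots
\]
If $\dot z=0$ for every such $Z_0$, each of these $z$ belongs to $\mathcal C$. We can then subtract leading terms repeatedly and expand $Z$ in powers of $\Lambda$ with coefficients in $C$. Thus $Z$ commutes with $\Lambda$, as required.

Suppose now that $\dot z\ne0$ for some $Z_0$. For any $Y\in\mathcal C$ of order $j\ge0$, the element $Y_0=Y\Lambda^{-j}J^{-1}$ has order zero. The commutator $[Y_0,Z_0]$ has order at most $-2$, because both leading terms are central. Hence
\[
  [Y_{0}\Lambda^{j+1},Z_{0}]
  =Y_{0}\sum_{i=0}^{j}\Lambda^{i}J\Lambda^{j-i}+[Y_{0},Z_{0}]\Lambda^{j+1}
  =(j+1)Y+\mbox{lower terms}.
\]
By induction, every element of $\mathcal C$ is a finite sum of commutators and an operator of negative order.

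Put $\mathrm{tr}\,Y=\sum_{n=0}^{k-1}y_n^{(0)}$, where $y^{(0)}$ is the coefficient of $T^0$. The trace of a commutator of operators over $K'$ lies in $(S-1)K'$. Applying this to $\Lambda^j$ and to $\Lambda^j-R^j=[G,R^jG^{-1}]$, we obtain
\[
  \mathrm{tr}\,R^{j}=(S-1)\sigma_{j},\qquad \sigma_{j}\in K',\qquad j=1,2,\dots
\]
In other words, all these conserved densities of the Volterra chain become trivial in $K'$. It remains to show that this is impossible.

Modulo $\Omega_u$ the forms $d\sigma_j$ are $S$-invariant, and by (ii) they lie in a finite-dimensional space. A shortest linear relation between them, with one coefficient equal to one, has all its coefficients $\gamma_j$ in $C$. So $\sum_j\gamma_j\,d\sigma_j\in\Omega_u$ and
\[
  \sum_{j}\gamma_{j}\,d\,\mathrm{tr}\,R^{j}\in(S-1)\Omega_{u}.
\]
The $C$-linear map $\sum_nf_n\,du_n\mapsto\sum_iS^{-i}f_{ik}$ vanishes on $(S-1)\Omega_u$. It gives
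\[
  \sum_{j}\gamma_{j}\sum_{n\in\mathbb Z}\frac{\partial\rho_{n}^{(j)}}{\partial u_{0}}=0,
\]
where $\rho^{(j)}$ is the coefficient of $T^0$ in $R^j$.

The polynomial $\rho_n^{(j)}$ is homogeneous of degree $j$ and equals $\binom{2j}{j}$ at $u\equiv1$. By Euler's identity, the inner sum is homogeneous of degree $j-1$ and equals $j\binom{2j}{j}\ne0$ at $u\equiv1$. Nonzero homogeneous polynomials of different degrees are linearly independent over $C$. This contradiction proves (C).

\begin{thebibliography}{99}

\bibitem{PV} G.M. Pritula and V.E. Vekslerchik, Negative Volterra flows, \emph{J. Phys. A} \textbf{36} (2003) 213--226.

\bibitem{A} V.E. Adler, Negative flows and non-autonomous reductions of the Volterra lattice, \emph{Open Commun. Nonlinear Math. Phys.}, Special Issue 1 (2024), arXiv:2307.08127.

\bibitem{Y83} R.I. Yamilov, Classification of discrete evolution equations, \emph{Uspekhi Mat. Nauk} \textbf{38} (1983) 155--156.

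\bibitem{Y06} R.I. Yamilov, Symmetries as integrability criteria for differential difference equations, \emph{J. Phys. A} \textbf{39} (2006) R541--R623.

\bibitem{LPSY} D. Levi, M. Petrera, C. Scimiterna and R. Yamilov, On Miura transformations and Volterra-type equations associated with the Adler--Bobenko--Suris equations, \emph{SIGMA} \textbf{4} (2008) 077.

\bibitem{IM} S. Igonin and G. Manno, On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of (1+1)-dimensional scalar evolution PDEs, arXiv:1804.04652.

\bibitem{I} S. Igonin, Coverings and fundamental algebras for partial differential equations, arXiv:nlin/0301042.

\bibitem{CMW} S. Carpentier, A.V. Mikhailov and J.P. Wang, Rational recursion operators for integrable differential-difference equations, \emph{Commun. Math. Phys.} \textbf{370} (2019) 807--851.

\bibitem{MW} A.V. Mikhailov and J.P. Wang, A new recursion operator for the Viallet equation, arXiv:1105.1269.

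\bibitem{At} J. Atkinson, B\"acklund transformations for integrable lattice equations, \emph{J. Phys. A} \textbf{41} (2008) 135202.

\bibitem{KMW} F. Khanizadeh, A.V. Mikhailov and J.P. Wang, Darboux transformations and recursion operators for differential-difference equations, \emph{Theor. Math. Phys.} \textbf{177} (2013) 1606--1654, arXiv:1305.0588.

\end{thebibliography}

\end{document}
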